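\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\row}{rowspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
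\numberwithin{equation}{section}

\begin{document}

\title{Tropical Discriminants and the Secondary Fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dickenstein, Feichtner and Sturmfels wrote the tropical $A$-discriminant as the sum of a Bergman fan and a linear space. They conjectured that it is a union of secondary cones even when $A$ is defective. We prove this conjecture by an explicit criterion on the regular subdivision. The subdivision is also shown to determine the multiplicities, and which cells of a tropical hypersurface contain singular points. This leads to a combinatorial characterization of the flips that preserve the leading monomial of the $A$-discriminant. No smoothness or normality is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\times n$-matrix $A$ whose columns $a_1,\dots,a_n$ generate $\Z^d$ and whose row space contains $\one=(1,\dots,1)$. We identify subsets of $[n]$ with subconfigurations of $A$. A configuration is a \emph{pyramid} if one of its members lies outside the span of the others. We assume that $A$ is not a pyramid. Let $X_A^*\subset\PP^{n-1}$ be the dual of the complex projective toric variety $X_A$, and let $c$ be its codimension. The main theorem of Dickenstein, Feichtner and Sturmfels \cite[Theorem 1.1]{DFS} computes its tropicalization:
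\begin{equation}\label{eq:DFS}
\tau(X_A^*)\;=\;\BB^*(A)+\row(A),\qquad\text{where }\BB^*(A)=\tau(\ker A).
\end{equation}

Formula \eqref{eq:DFS} is a parametrization. It says that $w\in\tau(X_A^*)$ if and only if there is a $q\in\R^d$ with $w+qA\in\BB^*(A)$. Such a $q$ is a \emph{singular point} of the tropical hypersurface with coefficients $w$. Our aim is to eliminate $q$, and to decide membership from the regular subdivision $\Pi_w$ alone.

The \emph{cells} of $\Pi_w$ are the sets $B(q)$ of indices at which the vector $w+qA$ is minimal. We write $B^\vee=\{q:B(q)=B\}$ for the relatively open polyhedron dual to $B$. The \emph{faces} of $A$ are the cells of $\Pi_0$. The sets on which $\Pi_w$ is constant are the relatively open cones of the \emph{secondary fan}. For $c=1$, the work of Gel'fand, Kapranov and Zelevinsky \cite{GKZ} implies that $\tau(X_A^*)$ is a subfan of the secondary fan. The same is known for resultant varieties \cite[Proposition 6.8]{DFS}, \cite{JY}. Conjecture 5.2 of \cite{DFS} asserts it for every $A$.

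Our criterion compares volumes. For $B\subset[n]$ put $M_B=\Z^d\cap\spn B$ and $\ind(B)=[M_B:\Z B]$. Suppose that $B$ is a face of $C$, and let $V$ be the image of $C\setminus B$ in the lattice $M_C/M_B$. The \emph{subdiagram volume} $u(C/B)$ is the normalized volume of $\cone V\setminus(\conv V+\cone V)$, with $u(B/B)=1$. Now fix a cell $B$ of $\Pi_w$. For the faces $\Gamma\supseteq B$ of $A$, define integers $\nu_\Gamma(B)$ by the unitriangular system
\begin{equation}\label{eq:nu}
\sum_{\substack{C\in\Pi_w,\ B\subseteq C\subseteq\Gamma\\ \rk C=\rk\Gamma}}u(C/B)
\quad=\quad
\sum_{\substack{\Phi\text{ face of }A\\ B\subseteq\Phi\subseteq\Gamma}}\nu_\Phi(B)\,u(\Gamma/\Phi).
\end{equation}
We call $\nu(B)=\nu_A(B)$ the \emph{excess} of $B$. It depends only on $A$ and on the cells containing $B$, and it will turn out to be non-negative. A cell is \emph{active} if it is not a pyramid and has positive excess. Interior cells always have positive excess, so the difficulty lies at the boundary.

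\begin{theorem}\label{thm:main}
A vector $w\in\R^n$ lies in $\tau(X_A^*)$ if and only if $\Pi_w$ has an active cell. In particular, $\tau(X_A^*)$ is a subfan of the secondary fan for every $A$.

The subdivision belonging to a maximal cone of this subfan has exactly one active cell $B$. This cell is self-dual, it satisfies $|B|-\rk B=c$, and the multiplicity of the cone is $\ind(B)\,\nu(B)$.
\end{theorem}

Here \emph{self-dual} means that the dual variety of $X_B\subset\PP^{|B|-1}$ is a torus translate of $X_B$. Such configurations were studied in \cite{BDR}. In the defective case they take over the role that circuits play for $c=1$.

The positions of the singular points vary with $w$. They were studied by Dickenstein and Tabera \cite{DT}, and for curves and surfaces by Markwig, Markwig and Shustin \cite{MMS1,MMS2}. Our second result goes beyond the conjecture: the subdivision also determines which cells contain them.

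\begin{theorem}\label{thm:location}
Let $w\in\R^n$ be arbitrary and let $B$ be a cell of $\Pi_w$. Then $B^\vee$ contains a singular point if and only if there are an active cell $C\supseteq B$ and a vector in $\BB^*(C)\cap\row(C)$ which is minimal exactly on $B$.
\end{theorem}

The problem of describing $\Delta$-equivalence of regular triangulations in combinatorial terms is also raised in \cite{DFS}. Theorem \ref{thm:flip} decides, by a condition that involves no volumes, when two neighboring triangulations are $\Delta$-equivalent.

Several ingredients come from earlier work. The matrix of subdiagram volumes goes back to \cite[Chapter 10]{GKZ}, and its inverse gives the Euler obstructions in the formulas of Esterov \cite{E1} and Matsui and Takeuchi \cite{MT}. For smooth $X_A$ the excess is a Newton number, as in \cite[Chapter 11]{GKZ}. In general it is a local analogue of the count of critical points in \cite{E2}, called the $e$-Newton number in \cite{Se}. Esterov \cite[\S 3.3]{E2} gave a second positive description of $\tau(X_A^*)$, by flags of subsets, and his iterated circuits underlie our recursion in Section \ref{sec:flips}. Limits of conormal varieties were described by Kleiman \cite{Kl} and Sabbah \cite{Sa}, and for Gr\"obner degenerations by Borovik and Briand \cite{BoBr}, with multiplicities in terms of Euler obstructions and Milnor fibers. We follow their strategy of degenerating the conormal variety, but we compute the multiplicities directly.

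Section \ref{sec:flips} proves a volume identity for tropical critical points. Section \ref{sec:conormal} applies it to the conormal variety of $X_A$. Theorems \ref{thm:main} and \ref{thm:location} are proved in Section \ref{sec:proofs}, and Section \ref{sec:delta} treats $\Delta$-equivalence. Section \ref{sec:orthants} asks whether a single cell can always certify membership in $\tau(X_A^*)$. We prove this up to dimension three and leave it open in general.

\section{Critical points and flips}\label{sec:flips}

Let $K=\C\{\!\{\epsilon^\R\}\!\}$ be the algebraically closed field of series with real exponents and well-ordered support. Its valuation ring $R$ is henselian.

In this section $V=(v_i)_{i\in E}$ is a finite family of non-zero vectors of full rank in a lattice $L$ of rank $k$. A \emph{face} of $V$ is the set of indices killed by a linear form that is non-negative on $V$. Thus $E$ is a face, and $\emptyset$ is a face exactly when $V$ is \emph{pointed}. For $S\subseteq E$ put $L_S=L\cap\spn S$. We regard $S$ as a configuration in $L_S$. We write $V/S$ for the images in $L/L_S$ of the vectors outside $\spn S$.

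For pointed $V$, the \emph{diagram} of $V$ is the union of the compact facets of $\conv V+\cone V$. Let $U(V)$ be the region between the origin and the diagram, and let $u(V)$ be its normalized volume.

Let $h\in\R^E$. We call $h$ \emph{generic} if $\lambda\cdot h\ne0$ for every non-zero rational relation $\sum\lambda_iv_i=0$. For a real linear form $q$ on $L$ put $h_i(q)=h_i+\langle q,v_i\rangle$. Let $\TT(h)$ be the set of bases $F\subseteq E$ for which some $q$ satisfies $h_i(q)=0$ on $F$ and $h_i(q)\ge0$ on $E$, and put
\[
\Vol_V(h)=\sum_{F\in\TT(h)}|\det F|.
\]
For generic $h$, the set $\TT(h)$ is either empty or a regular triangulation of $\cone V$.

We call $q$ \emph{critical} if each set $\{i:h_i(q)\le s\}$, $s\in\R$, is a union of circuits. Its \emph{level} is $\min_ih_i(q)$. Its \emph{weight} $\mu(q)$ is the index in $L$ of the group generated by all $v_i-v_j$ with $h_i(q)=h_j(q)$. Let $N_V(h)$ be the total weight of the critical points of positive level. For $k=0$ we set $u=\Vol=N=1$. Genericity, $\TT(h)$ and $N_V(h)$ are unchanged when a linear form is added to $h$.

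\begin{lemma}\label{lem:crit}
Let $h$ be generic.
\begin{enumerate}
\item[(a)] There are finitely many critical points, and their weights are finite. Let $q$ be critical, and let $S_1,\dots,S_r$ be the level sets of $i\mapsto h_i(q)$ in increasing order. Modulo the span of $S_1\cup\dots\cup S_{j-1}$, the set $S_j$ satisfies a unique relation up to scaling, and this relation has full support.
\item[(b)] For any $x\in(\C^*)^E$, the equation $\sum_ix_i\epsilon^{h_i}t^{v_i}\,v_i=0$ has $\mu(q)$ solutions $t\in\operatorname{Hom}(L,K^*)$ of order $q$ if $q$ is critical, and none otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r_j$ be the rank of $S_j$ modulo the earlier sets. Since $q$ is critical, $S_j$ satisfies a relation of full support in this quotient. Hence $r_j\le|S_j|-1$, and so $k\le|E|-r$.

On the other hand, $h$ lies in the rational subspace of $\R^E$ spanned by the row space of $V$ and the indicator vectors of the $S_j$. By genericity this subspace is $\R^E$, so $k+r\ge|E|$. Thus $r_j=|S_j|-1$ for all $j$, and no non-zero linear form is constant on every $S_j$. Therefore $\mu(q)$ is finite and $q$ is determined by the partition.

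(b) If $q$ is not critical, some linear form is non-zero on exactly one member of a set $\{i:h_i(q)\le s\}$. Applying it to the equation leaves a unique term of lowest order, so there is no solution.

Let $q$ be critical and write $t=\epsilon^qz$ with $z$ of order zero. For each $j$ choose $r_j$ rational linear forms which vanish on the earlier sets and are independent on $\spn S_j$. Together they form a basis. Apply them to the equation, divide by the lowest power of $\epsilon$, and reduce. The reduced system says that $(x_i\bar z^{v_i})_{i\in S_j}$ is proportional to the relation in (a), for each $j$. This is a system of $k$ binomial equations whose exponents $v_i-v_{i'}$ have determinant $\pm\mu(q)$. It has $\mu(q)$ solutions, all simple, and each lifts uniquely by Hensel's lemma.
\end{proof}

We now sweep through the levels. Let $Z\subseteq E$ be a circuit with primitive integer relation $\lambda$, with sign chosen so that $\kappa=\sum\lambda_i\ge0$. If $\kappa>0$, put
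\[
s_Z=\lambda\cdot h/\kappa,\qquad \gamma(Z)=\kappa\,[L_Z:\Z Z],
\]
and choose $q_0$ with $h_i(q_0)=s_Z$ for all $i\in Z$. We call $Z$ \emph{visible} if $\kappa>0$, $s_Z>0$, and $h_i(q_0)>s_Z$ for all $i\notin Z$ with $v_i\in\spn Z$. We then define heights on $V/Z$ by $h^Z_i=h_i(q_0)-s_Z$.

If $h$ is generic then so is $h^Z$. Indeed, a rational relation $\lambda'$ on $V/Z$ extends to a relation $\lambda''$ on $V$ by adding entries on $Z$. After adding a multiple of $\lambda$ we may assume $\sum\lambda''_i=0$, and then $\lambda'\cdot h^Z=\lambda''\cdot h$.

\begin{lemma}\label{lem:sweep}
Let $k\ge1$ and let $h$ be generic. Put $u_0=u(V)$ if $V$ is pointed, and $u_0=0$ otherwise. With sums over the visible circuits,
\begin{align}
N_V(h)&=\sum_Z\gamma(Z)\,N_{V/Z}(h^Z),\label{eq:recN}\\
\Vol_V(h)&=u_0+\sum_Z\gamma(Z)\Vol_{V/Z}(h^Z).\label{eq:recV}
\end{align}
\end{lemma}

\begin{proof}
Let $q$ be critical of level $s>0$. Its lowest level set is a circuit $Z$. Since $\kappa s=\lambda\cdot h\neq0$, we have $\kappa>0$ and $s=s_Z$, so $Z$ is visible.

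A set containing $Z$ is a union of circuits if and only if its part outside $\spn Z$ is a union of circuits of $V/Z$. Hence $q\mapsto q'=q-q_0$ is a bijection from the critical points with lowest set $Z$ to the critical points of $h^Z$ of positive level. The differences of elements of $Z$ generate a subgroup of index $\gamma(Z)$ in $L_Z$. By Lemma \ref{lem:crit}(a), the other vectors in $\spn Z$ form singleton level sets. So the determinant computing $\mu(q)$ is block triangular, and $\mu(q)=\gamma(Z)\mu(q')$. This proves \eqref{eq:recN}.

Next, follow $\TT(h-s\one)$ as $s$ increases from $0$. If $V$ is not pointed, it has a non-negative relation, so $\TT(h-s\one)$ is empty for large $s$. If $V$ is pointed, the heights $-\one$ induce the fan over the diagram, so for large $s$ we obtain a triangulation of the diagram. In both cases the final volume is $u_0$.

A basis $F$ lies in $\TT(h-s\one)$ if and only if, for each $j\notin F$, the relation $\lambda$ on $F\cup\{j\}$ with $\lambda_j>0$ satisfies $\lambda\cdot(h-s\one)\ge0$. So changes occur only at the values $s_Z$. By genericity these are non-zero and pairwise distinct.

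The bases that can be affected at $s_Z>0$ are $F=(Z\setminus j)\cup F'$, where $j\in Z$ and $F'$ is a basis of $V/Z$. At $s=s_Z$, the inequalities for the indices other than $j$ hold exactly when $Z$ is visible and $F'\in\TT(h^Z)$. With the normalization $\kappa>0$, such a basis disappears if $\lambda_j>0$ and appears if $\lambda_j<0$. Since
\[
|\det F|=|\lambda_j|\,[L_Z:\Z Z]\,|\det F'|,
\]
the volume drops by $\gamma(Z)\Vol_{V/Z}(h^Z)$. This proves \eqref{eq:recV}.
\end{proof}

If $h$ is close to $-\one$ then all $s_Z$ are negative. So for pointed $V$ with $k\ge1$ we get
\begin{equation}\label{eq:minimal}
N_V(h)=0\quad\text{and}\quad\Vol_V(h)=u(V)\qquad\text{for generic $h$ close to $-\one$.}
\end{equation}

Comparing the two recursions gives the identity we need.

\begin{proposition}\label{prop:identity}
For generic $h$ we have $\Vol_V(h)=\sum_\Phi N_\Phi(h)\,u(V/\Phi)$, where $\Phi$ runs over the faces of $V$.
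\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being a convention. The faces of $V/Z$ correspond to the faces $\Phi\supseteq Z$ of $V$, and $Z$ is visible in $\Phi$ if and only if it is visible in $V$. So \eqref{eq:recV} gives
\[
\Vol_V(h)=u_0+\sum_{\Phi\ne\emptyset}u(V/\Phi)\sum_{Z\subseteq\Phi}\gamma(Z)\,N_{\Phi/Z}(h^Z).
\]
The inner sum is $N_\Phi(h)$ by \eqref{eq:recN}, and $u_0$ is the term of the empty face.
\end{proof}

\section{Conormal varieties and their initial cycles}\label{sec:conormal}

In this section $A$ is allowed to be a pyramid. For non-empty $B\subseteq[n]$, let $O_B\subset\C^n$ consist of the points $y$ with $y_i=t^{a_i}$ on $B$ and $y_i=0$ off $B$, where $t\in(\C^*)^d$. Its conormal bundle
\[
\NN_B^\circ=\Bigl\{(y,x)\in O_B\times\C^n:\ \sum_ix_iy_i\,a_i=0\Bigr\}
\]
is irreducible of dimension $n$. Let $\NN_B$ be its closure in $(\C^n\setminus 0)\times\C^n$.

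For $w\in\R^n$, let $\NN^w$ be the variety over $K$ obtained from $\NN_A$ by the map $(y,x)\mapsto(\epsilon^wy,\epsilon^{-w}x)$. Its \emph{open part} is the image of $\NN_A^\circ$. It is given by
\begin{equation}\label{eq:open}
y_i=\epsilon^{w_i}t^{a_i}\quad(t\in(K^*)^d),\qquad\sum_ix_iy_i\,a_i=0.
\end{equation}
The closure of $\NN^w$ over $R$ is flat and finitely presented. Its special fiber $\ini_w\NN_A$ is defined by the initial ideal of $\NN_A$ for the weight $(-w,w)$, where initial forms collect the terms of lowest weight.

We use the following lifting theorem \cite[Proposition 4.14]{Gu}. In a flat scheme of finite type over $R$, every closed point of the special fiber is the reduction of a $K$-point in any prescribed dense open subset of the generic fiber.

\begin{theorem}\label{thm:conormal}
For every $w\in\R^n$,
\[
[\ini_w\NN_A]\;=\;\sum_{B\in\Pi_w}\ind(B)\,\nu(B)\,[\NN_B].
\]
In particular $\nu(B)\ge0$.
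\end{theorem}

\begin{proof}
\emph{Step 1: the support.} Every point of the special fiber is the reduction of a point \eqref{eq:open}. Hence it lies in $\NN_B^\circ$ for $B=B(q)$, where $q$ is the order of $t$. The special fiber is pure of dimension $n$, so its cycle has the form $\sum_{B\in\Pi_w}m_B(w)[\NN_B]$.

Fix a cell $B$. Adding a vector of $\row(A)$ to $w$ changes neither $\NN^w$ nor $\Pi_w$. So we may assume that $w$ is zero on $B$ and positive off $B$. Let $V=A/B$, with index set $E$ and lattice $L=\Z^d/M_B$, and let $h=w|_E$.

\smallskip
\emph{Step 2: generic $h$.} We claim that in this case
\begin{equation}\label{eq:generic}
\nu(B)=N_V(h)\qquad\text{and}\qquad m_B(w)=\ind(B)\,N_V(h).
\end{equation}
The left side of \eqref{eq:nu} is now $\Vol_{\Gamma/B}(h)$. By Proposition \ref{prop:identity}, the numbers $N_{\Gamma/B}(h)$ solve \eqref{eq:nu}. This gives the first equation.

For the second, choose a basis $B_0$ of $B$ and put $\pi(y,x)=(y_{B_0},x_{[n]\setminus B_0})\in\mathbb A^n$. This map is \'etale on $\NN_B^\circ$. Let $p$ be a general point of $\NN_B^\circ$. By generic flatness, $\pi$ is flat on the special fiber at $p$, and its fiber has length $m_B(w)$ there. By the fiberwise criterion, $\pi$ is flat at $p$ on the whole family over $R$.

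Restrict the family to the constant section $\pi(p)$ of $\mathbb A^n_R$. The result is flat and quasi-finite over the henselian ring $R$ at $p$. So its local ring at $p$ is free of rank $m_B(w)$ over $R$. Outside a proper closed subset of $\mathbb A^n_K$, the fibers of $\pi$ on $\NN^w$ are reduced and lie in the open part, and a general complex point avoids this subset. Therefore $m_B(w)$ is the number of points \eqref{eq:open} that reduce to $p$ and have the same image under $\pi$.

The torus $(\C^*)^d$ acts on the whole construction, so we may assume that $p$ has $y_i=1$ on $B$. For a point to be counted, the numbers $t^{a_i}$ with $i\in B$ are then roots of unity reducing to $1$, hence equal to $1$. So $t$ lies in $\operatorname{Hom}(\Z^d/\Z B,K^*)$. This group consists of $\ind(B)$ cosets of $\operatorname{Hom}(L,K^*)$, each with a complex representative.

On each coset, the equation in \eqref{eq:open} taken modulo $\spn B$ is an equation as in Lemma \ref{lem:crit}(b). The coordinates $y_i$, $i\notin B$, reduce to zero exactly when the order of the solution has positive level. The rest of the equation determines $x_{B_0}$ uniquely, and with the right reduction. So each coset contributes $N_V(h)$ points, and \eqref{eq:generic} follows.

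\smallskip
\emph{Step 3: arbitrary $h$.} Choose $w'$ which is zero on $B$ and whose other entries are close to $-1$ and linearly independent over $\Q$. Choose a small $\delta>0$ such that $h+\delta w'|_E$ is generic. Step 2 applies to $w+\delta w'$. It remains to show that this perturbation changes neither $\nu(B)$ nor $m_B$.

Let $C\supsetneq B$ be a cell of $\Pi_w$. Then $B$ is a proper face of $C$, so $C/B$ is pointed of positive rank. By \eqref{eq:minimal},
\begin{equation}\label{eq:cell}
\Vol_{C/B}(w')=u(C/B)\qquad\text{and}\qquad N_{C/B}(w')=0.
\end{equation}
The subdivision $\Pi_{w+\delta w'}$ is obtained by subdividing each cell of $\Pi_w$ with the heights $w'$. By the first equation in \eqref{eq:cell}, the left sides of \eqref{eq:nu} do not change. Hence neither does $\nu(B)$.

Finally, $\ini_{w+\delta w'}=\ini_{w'}\circ\ini_w$ on our ideal \cite[\S 2.4]{MS}, and passing to the limit is additive on cycles \cite[\S 11.1]{Fu}. Thus
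\[
[\ini_{w+\delta w'}\NN_A]=\sum_{C\in\Pi_w}m_C(w)\,[\ini_{w'}\NN_C].
\]
Apply Steps 1 and 2 to each configuration $C$ in its own lattice $\Z C$. The coefficient of $[\NN_B]$ in $[\ini_{w'}\NN_C]$ is zero if $C\not\supseteq B$. It is also zero if $C\supsetneq B$, by the second equation in \eqref{eq:cell}, which holds for any choice of lattice. It is $1$ if $C=B$. Hence $m_B(w+\delta w')=m_B(w)$.
\end{proof}

\section{Back to tropical discriminants}\label{sec:proofs}

We return to the assumptions of the Introduction. For a cell $B$, let $X_B^*\subset\PP^{n-1}$ be the projectivized image of $\NN_B$ in the $x$-space. It is the dual variety of $X_B$, placed in a coordinate subspace of $\PP^{n-1}$. Explicitly, it is the closure of the set of $x$ with $(x_it^{a_i})_{i\in B}\in\ker B$ for some $t$. So it meets the dense torus if and only if $B$ is not a pyramid.

\begin{proposition}\label{prop:cycle}
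For every $w\in\R^n$, each cell $B$ with $\nu(B)>0$ satisfies $X_B^*\subseteq\ini_wX_A^*$, and hence $\codim X_B^*\ge c$. Moreover,
\[
[\ini_wX_A^*]\;=\sum_{B\in\Pi_w,\ \codim X_B^*=c}\ind(B)\,\nu(B)\,[X_B^*].
\]
\end{proposition}

\begin{proof}
The ideal of $X_A^*$ is contained in that of $\NN_A$. So the inclusion follows from Theorem \ref{thm:conormal}.

For the formula, replace $w$ by an integer vector with the same initial ideals and the same subdivision. Our families are then defined over the affine line. View the conormal varieties in $\PP^{n-1}\times\PP^{n-1}$. By biduality \cite[\S 1.1]{GKZ}, the general fiber of $\NN_B\to X_B^*$ is a linear space of dimension $\codim X_B^*-1$.

Intersect with $c-1$ general hyperplanes in the $y$-space and push forward to the $x$-space. This operation sends $[\NN_B]$ to $[X_B^*]$ if $\codim X_B^*=c$, and to zero if $\codim X_B^*>c$. It sends the generic member of the conormal family to the corresponding translate of $[X_A^*]$. All these intersections are proper, so the operation commutes with taking the limit cycle \cite[\S 11.1]{Fu}. Now apply Theorem \ref{thm:conormal}.
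\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By definition, $w\in\tau(X_A^*)$ if and only if $\ini_wX_A^*$ meets the dense torus. By Proposition \ref{prop:cycle}, the support of this scheme is the union of the $X_B^*$ with $\nu(B)>0$. This proves the criterion. The criterion depends only on $\Pi_w$, and $\tau(X_A^*)$ is closed, so it is a subfan of the secondary fan.

Let $\sigma$ be a maximal cone of this subfan. It has codimension $c$ by the Bieri--Groves theorem. Let $B$ be an active cell of its subdivision. Every $w\in\sigma$ is linear on $B$, so $\ker B\subseteq\sigma^\perp$. The variety $X_B^*$ meets the torus and is invariant under the subtorus
\[
T_B=\{x\in(\C^*)^n:\ x_i=t^{a_i}\text{ on }B\text{ for some }t\},
\]
which has codimension $|B|-\rk B$. Hence
\[
c\;\le\;\codim X_B^*\;\le\;|B|-\rk B\;\le\;\dim\sigma^\perp\;=\;c.
\]
So equality holds throughout. Thus $X_B^*$ is the closure of one coset of $T_B$, which means that $B$ is self-dual. Also $\ker B=\sigma^\perp$. Since $B$ is not a pyramid, it is the support of $\sigma^\perp$, and so it is unique.

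The multiplicity of $\sigma$ is the total multiplicity of the components of $\ini_wX_A^*$ that meet the torus. By Proposition \ref{prop:cycle} it equals $\ind(B)\nu(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:location}]
We first show that, for any configuration,
\begin{equation}\label{eq:meets}
B^\vee\text{ contains a singular point}\iff\ini_w\NN_A\text{ meets }O_B\times(\C^*)^n.
\end{equation}
Let $q\in B^\vee$ be singular. Since $\one\in\row(A)$, we may assume that $w+qA$ has minimum $0$. Choose $z\in(K^*)^n\cap\ker A$ of order $w+qA$. Put $y=\epsilon^{w+qA}$ and $x_i=z_i/y_i$. This point of $\NN^w$ reduces into $O_B\times(\C^*)^n$.

Conversely, lift a point of the intersection to a point \eqref{eq:open}, and let $q$ be the order of $t$. Then $q\in B^\vee$, and the vector $(x_iy_i)\in\ker A$ has order $w+qA$. This proves \eqref{eq:meets}.

By Theorem \ref{thm:conormal}, the right side of \eqref{eq:meets} holds if and only if $\NN_C$ meets $O_B\times(\C^*)^n$ for some cell $C$ with $\nu(C)>0$. Such a $C$ contains $B$ and is not a pyramid. Now apply \eqref{eq:meets} to the configuration $C$ with weight zero. It shows that $\NN_C$ meets $O_B\times(\C^*)^n$ if and only if some vector in $\BB^*(C)\cap\row(C)$ is minimal exactly on $B$.
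\end{proof}

If $B$ is a simplex then $X_B^*=\{x_i=0,\ i\in B\}$. So Proposition \ref{prop:cycle} has the following consequence.

\begin{corollary}
The secondary fan refines the normal fan of the Chow polytope of $X_A^*$. In every regular triangulation of $A$, the least number of vertices of a simplex of positive excess is $c$.
\end{corollary}

\begin{example}
Let $A$ be the Cayley configuration of three univariate quadrics, with blocks $123$, $456$, $789$. Here $c=2$.

For $w=(0,1,0,0,1,0,0,1,0)$ the active cell is the prism $B=134679$. It is self-dual and is not a circuit. We have $\nu(B)=1$ and $\ind(B)=2$. This agrees with the primary ideal of multiplicity two in \cite[Example 5.6]{DFS}.

Next take the triangulation $\{1347,3467,3679\}$ and $B=36$. The faces containing $B$ are $36$, $369$, $123456$ and $A$. The first three equations of \eqref{eq:nu} give the values $1$, $0$ and $1$. The last one reads $2+2=1+0+1+\nu(B)$. So $\langle x_3,x_6\rangle$ has multiplicity two in the initial ideal, as in \cite[Example 6.6]{DFS}.
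\end{example}

\begin{example}
Let $A$ be the homogenization of the points $(0,0)$, $(1,0)$, $(2,0)$, $(0,1)$, $(1,1)$, and let $w=0$. The bottom edge $B$ is a circuit of excess zero. Still, $B^\vee$ contains singular points, because $C=A$ is active and $(0,0,0,1,1)\in\BB^*(A)\cap\row(A)$. So the larger cell $C$ is needed in Theorem \ref{thm:location}.
\end{example}

\begin{remark}
The conjecture fails in every characteristic $p>0$. There the polynomials $x_0+x_1t+x_pt^p+x_{p+1}t^{p+1}$ with a non-zero multiple root are dense in the quadric $x_0x_{p+1}=x_1x_p$. Its tropicalization is the hyperplane with normal $(1,-1,-1,1)$. This is not a union of secondary cones, because the normal of each wall is a circuit and has three non-zero entries.
\end{remark}

\section{$\Delta$-equivalence of regular triangulations}\label{sec:delta}

Suppose that $c=1$. Two neighboring regular triangulations are \emph{$\Delta$-equivalent} if they select the same monomial of the $A$-discriminant. Let $w$ be a general point of their common wall. The only cell of $\Pi_w$ that is not a pyramid is the circuit $B$ of the flip. With $V=A/B$ and $h$ as in Section \ref{sec:conormal}, the vector $h$ is generic, and $\TT(h)$ is the \emph{link} of the flip.

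For any $V$ as in Section \ref{sec:flips}, we write simplicial chains in the real exterior algebra on symbols $e_i$, $i\in E$. The boundary $\partial$ is the graded derivation with $\partial e_i=1$. Orient $L$ and put $[\TT(h)]=\sum_{F\in\TT(h)}e_F$, where each $F$ is ordered so that $\det F>0$.

A \emph{cycle} of a face $\Phi$ is a linear combination $z$ of the monomials $e_G$, for bases $G$ of $\Phi$, with $\partial z=0$. For $\Phi=\emptyset$ it is a scalar. An \emph{elementary chain} is a join $z\wedge e_H$, where $z$ is a cycle of a face $\Phi\ne E$ and $H$ is a basis of $V/\Phi$ lying in one facet of the diagram of $V/\Phi$.

For instance, if $\Phi$ is a facet then $H$ is a vector at minimal distance from $\Phi$. Adding $z\wedge e_H$ retriangulates the base of a pyramid with that apex. Elementary chains are thus signed analogues of the conical facet refinements of \cite{dM}.

\begin{theorem}\label{thm:flip}
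For generic $h$, we have $N_V(h)=0$ if and only if $[\TT(h)]$ is a sum of elementary chains. Hence two neighboring regular triangulations are $\Delta$-equivalent if and only if the link of their flip is a sum of elementary chains.
\end{theorem}

For the proof we distribute $N_V(h)$ over the simplices. For a face $\Phi$ and a basis $H$ of $V/\Phi$, let $\omega_\Phi(H)$ be the normalized volume of $\cone(H)\cap U(V/\Phi)$. For a basis $F$ of $V$ define recursively
\begin{equation}\label{eq:phi}
\varphi_V(F)=|\det F|-\sum_\Phi\varphi_\Phi(F\cap\Phi)\,\omega_\Phi(F\setminus\Phi).
\end{equation}
The sum is over the faces $\Phi\ne E$ for which $F\cap\Phi$ is a basis of $\Phi$. In rank zero $\varphi=1$.

\begin{lemma}\label{lem:sum}
For generic $h$ we have $N_V(h)=\sum_{F\in\TT(h)}\varphi_V(F)$.
\end{lemma}

\begin{proof}
If $\TT(h)$ is empty, both sides vanish by Proposition \ref{prop:identity}. Otherwise $\TT(h)$ restricts to $\TT(h|_\Phi)$ on each face $\Phi$. For $G\in\TT(h|_\Phi)$, the sets $F\setminus G$ with $G\subseteq F\in\TT(h)$ triangulate $\cone(V/\Phi)$. So their values $\omega_\Phi$ add up to $u(V/\Phi)$.

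By induction on the rank, the sum of \eqref{eq:phi} over $\TT(h)$ is therefore $\Vol_V(h)-\sum_{\Phi\ne E}N_\Phi(h)u(V/\Phi)$. This is $N_V(h)$ by Proposition \ref{prop:identity}.
\end{proof}

Orient the span of each face, and give the quotient the induced orientation. Extend $\varphi_\Phi$ and $\omega_\Phi$ to linear forms on the exterior algebra, using the sign of the determinant on bases and zero on all other monomials. Then \eqref{eq:phi} becomes
\begin{equation}\label{eq:wedge}
\varphi_V=\det-\sum_{\Phi\ne E}\varphi_\Phi\wedge\omega_\Phi.
\end{equation}
Moreover $\omega_\Phi\circ\partial=0$ for $\Phi\neq E$. Indeed, for a spanning set with one relation in a pointed cone, the boundary is the difference of two triangulations of the same cone. For a set that does not span, all terms vanish.

\begin{lemma}\label{lem:kill}
The form $\varphi_V$ vanishes on elementary chains.
\end{lemma}

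\begin{proof}
Let $z$ be a cycle of any face $\Psi$ and let $H$ be a basis of $V/\Psi$. We first show that
\begin{equation}\label{eq:vanish}
(\varphi_\Phi\wedge\omega_\Phi)(z\wedge e_H)=0\qquad\text{for all faces }\Phi\not\supseteq\Psi.
\end{equation}
Put $j=\rk\Phi-|H\cap\Phi|$ and $H'=H\setminus\Phi$. Every basis $G$ of $\Psi$ has $|G\cap\Phi|\le j$, and only those with equality contribute. Write their part of $z$ as $\sum e_{G_0}\wedge z_{G_0}$, where $G_0\subseteq\Phi$ has $j$ elements and $z_{G_0}$ involves only $\Psi\setminus\Phi$. The terms of $\partial z=0$ with $j$ factors from $\Phi$ show that $\partial z_{G_0}=0$. So for $i\in\Psi\setminus\Phi$,
\[
\partial(e_i\wedge z_{G_0}\wedge e_{H'})=z_{G_0}\wedge e_{H'}\pm e_i\wedge z_{G_0}\wedge\partial e_{H'}.
\]
If $z_{G_0}\neq0$, the image of $\Psi$ in $V/\Phi$ has rank at most $\rk\Psi-j$. Each monomial of the last term has $\rk\Psi-j+1$ factors from $\Psi$, so it is not a basis of $V/\Phi$. Hence $\omega_\Phi(z_{G_0}\wedge e_{H'})=0$, which proves \eqref{eq:vanish}.

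Applying \eqref{eq:wedge} and \eqref{eq:vanish} to the configuration $\Psi$ itself gives $\varphi_\Psi(z)=\det(z)$.

Now let $z\wedge e_H$ be elementary and evaluate \eqref{eq:wedge} on it. Since $H$ lies in a facet of the diagram, $\omega_\Psi(e_H)=\det(e_H)$. So the term $\Phi=\Psi$ cancels the determinant. The terms with $\Phi\not\supseteq\Psi$ vanish by \eqref{eq:vanish}. A term with $\Psi\subsetneq\Phi\ne E$ is a multiple of $\varphi_\Phi(z\wedge e_{H\cap\Phi})$. This is zero unless $H\cap\Phi$ is a basis of $\Phi/\Psi$. In that case $z\wedge e_{H\cap\Phi}$ is an elementary chain of $\Phi$, and the term vanishes by induction on the rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flip}]
In rank zero $N_V=1$ and there are no elementary chains. So let $k\ge1$. The ``if'' part follows from Lemmas \ref{lem:sum} and \ref{lem:kill}.

Suppose that $N_V(h)=0$. The proof of Lemma \ref{lem:sweep} lists the bases that appear and disappear during the sweep. By Cramer's rule their signs combine to give, for large $s$,
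\[
[\TT(h)]=[\TT(h-s\one)]+\sum_{Z\text{ visible}}\pm\,\partial e_Z\wedge[\TT(h^Z)].
\]
The first term is zero or a sum of elementary chains with $\Phi=\emptyset$. By \eqref{eq:recN}, every $N_{V/Z}(h^Z)$ vanishes. So by induction $[\TT(h^Z)]$ is a sum of elementary chains $z\wedge e_H$ of $V/Z$. Now $\partial e_Z\wedge z$ is a cycle of the corresponding face of $V$, so $\partial e_Z\wedge z\wedge e_H$ is elementary. This proves the first statement.

Two neighbors are $\Delta$-equivalent exactly when their wall is not contained in $\tau(X_A^*)$. By Theorem \ref{thm:main} and \eqref{eq:generic}, this means $N_V(h)=0$.
\end{proof}

\section{Unions of orthants}\label{sec:orthants}

The excess of $B$ involves all cells containing $B$. For resultants one cell is enough: a fully mixed cell forces $w$ into the tropical resultant, whatever the rest of $\Pi_w$ is \cite[Proposition 6.8]{DFS}. Accordingly, Jensen and Yu \cite{JY} write the tropical resultant as a union of orthants plus a linear space. The same holds for all configurations of dimension at most three.

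\begin{proposition}\label{prop:orthants}
Suppose that $d\le4$ and that the columns of $A$ are distinct. Then there is a family $\mathcal F$ of subsets of $[n]$ such that
\[
\tau(X_A^*)=\bigcup_{C\in\mathcal F}\Bigl(\R_{\ge0}^{[n]\setminus C}+\row(A)\Bigr).
\]
\end{proposition}

\begin{proof}
We first check that $\varphi_V\ge0$ in rank $k\le2$. Write $|v|$ for the lattice length. In rank one, $\varphi_V(v)$ is $|v|-u(V)$ or $|v|$, according to whether $V$ is pointed or not.

Let $k=2$ and $F=\{v,v'\}$. If $V$ is not pointed, the sum in \eqref{eq:phi} has at most one term. It comes from a boundary line $\Phi$, say containing $v$, and equals $|v|\,u(V/\Phi)\le|\det F|$.

Let $V$ be pointed. If $v$ spans a boundary ray, let $v_0$ be the shortest vector of $V$ on that ray, and otherwise put $v_0=v$. Write $v=(1+\alpha)v_0$, and likewise $v'=(1+\alpha')v_0'$. Put $D=|\det(v_0,v_0')|$. In \eqref{eq:phi} the two rays contribute at most $\alpha D$ and $\alpha'D$, and the empty face at most $D$. Hence $\varphi_V(F)\ge\alpha\alpha'D\ge0$.

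Now let $w$ be a very general point of a maximal cone of $\tau(X_A^*)$, with active cell $B$. The cone spans $(\ker B)^\perp$, so the induced heights $h$ on $V=A/B$ are generic. The columns are distinct, so $\rk B\ge2$ and $k\le2$. By \eqref{eq:generic} and Lemma \ref{lem:sum}, some $F\in\TT(h)$ has $\varphi_V(F)>0$. Put $C=B\cup F$. Then $w\in\R_{\ge0}^{[n]\setminus C}+\row(A)$.

For a very general point of this last cone, $B$ and $C$ are again cells and the heights on $V$ are generic. So Lemma \ref{lem:sum} gives $\nu(B)\ge\varphi_V(F)>0$. By Theorem \ref{thm:main} and closedness, the whole cone lies in $\tau(X_A^*)$. The finitely many closed cones obtained in this way cover a dense subset of $\tau(X_A^*)$, hence all of it.
\end{proof}

This argument stops in rank three. For $V=\{e_1,e_2,e_3,e_1+e_2,e_1+e_3\}\subset\Z^3$ and $F=\{e_1,e_1+e_2,e_1+e_3\}$ one finds $\varphi_V(F)=-1/4$. We have neither a proof of Proposition \ref{prop:orthants} for $d\ge5$ nor a counterexample.

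\end{document}
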